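\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Creative Ownership When Creators Respond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang and Lu (2026) propose that an AI output infringes on a work when it could not have been generated without it. They show that infringement disappears in large corpora if creation is exogenous and light-tailed, and ask what happens when creators are strategic and how much permissiveness is socially optimal. We answer both questions for markets in which creators choose their works at a cost and the stakes are large. Under any positive royalty on counterfactual dependence, infringement persists in every symmetric equilibrium, however light the tails. In a canonical equilibrium, and in all symmetric equilibria for the leading generators, creators' claims converge to the share $\kappa(1/\alpha+1/\beta)$ of the value of generation. Here $\kappa$ measures returns to originality, $\alpha$ is the tail index of ability, and $\beta$ is the elasticity of cost. A flat royalty on these claims is asymptotically optimal among all anonymous compensation rules, and is essentially the only optimal rule when transfers are costly. Any rule under which infringement disappears attains at most a vanishing fraction of optimal welfare.
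\end{abstract}

\section{Introduction}

Courts and legislatures are being asked what the developer of a generative model owes to the people whose works trained it. Liang and Lu (2026) propose a counterfactual answer: an output infringes on a work if deleting that work from the corpus would make the output impossible to generate. Their main theorem suggests that this right may be worth little. When works are drawn from a light-tailed distribution, the share of outputs that infringe on nobody tends to one. But a property right is meant to change what gets created, and the theorem holds creation fixed. The following instance of our results shows how much this matters.
\begin{quote}
Works are points on a line, and the model can generate anything between two existing works. Each of $n$ creators has a normally distributed idea and can move away from it at quadratic cost. Each of $n$ consumers values the model at the length of the generable interval. If creators are paid nothing, the infringing share of the interval tends to zero. If they are paid one percent of the value of the outputs that infringe on them, the infringing share of its expected length tends to one half, in every symmetric equilibrium. The limit is the same at any other positive rate.
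\end{quote}

Liang and Lu close with two open questions. They conjecture that strategic creators would concentrate on the frontier and sustain a larger violation set, and they ask what level of permissiveness society should want. We prove the conjecture in a strategic version of their model, compute the optimal level of dependence, and show that their criterion is the solution to a mechanism design problem.

Section \ref{sec:model} describes the model. Each creator privately observes an organic creation and an ability, and then decides what to publish. A compensation rule assigns payments as a function of the published corpus. The \emph{counterfactual royalty} pays each creator a fixed fraction of her \emph{claim}, the value that would be lost without her work. When nothing is paid, everyone publishes her organic creation and we recover the exogenous model. Section \ref{sec:properties} shows that equilibria exist and that, in all of them, effort concentrates on a bounded expected number of frontier works.

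Section \ref{sec:longrun} turns to large markets. In no sequence of symmetric equilibria does the permissible ratio tend to one (Theorem \ref{thm:eq}). Moreover, the ratio of total claims to total value converges to
\[
\sigma=\kappa\Big(\frac1\alpha+\frac1\beta\Big).
\]
This holds in a canonical equilibrium for every generator in our class, and in every symmetric equilibrium for the convex hull and box generators. The limit depends neither on the generator nor on the royalty rate. Light tails ($\alpha=\infty$) remove the first term but leave the second, which is due to incentives.

Section \ref{sec:optimal} contains our main normative result (Theorem \ref{thm:opt}). The regulator may use any anonymous rule, including similarity-based damages, Shapley payments, per-work fees, and prizes. Asymptotically, none does better than the counterfactual royalty at a flat rate, which we give in closed form. If transfers to creators have any social cost, every optimal rule must make the same expected payments as this royalty. Every optimal rule produces the dependence share $\sigma$, and a rule under which almost all outputs are permissible forgoes almost all attainable welfare.

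\subsection{Legal and Technological Context}

An infringement criterion affects behavior through the remedy attached to it. We study a liability rule in the sense of Calabresi and Melamed (1972): the firm may generate whatever it can, but must pay. United States law has related instruments in the recovery of profits attributable to an infringement (17 U.S.C.\ \S504(b)) and the compulsory license for musical works (17 U.S.C.\ \S115).

The natural objection to basing such payments on individual works is redundancy. Dai and Gifford (2026) find that outputs of diffusion models often cannot be attributed to particular training data. Our results do not dispute this finding. They suggest caution in using it for policy, since the redundancy of a corpus created without counterfactual rights need not survive their introduction.

\subsection{Related Literature}

The generators, the infringement criterion, and the permissible ratio are those of Liang and Lu (2026). Gans (2024) and Yang and Zhang (2024) compare copyright regimes for AI training. Dai, Farboodi, Golrezaei and Shahshahani (2026) and Achim (2026) endogenize the supply of training data in models of statistical learning. The former identify a penalty on originality and propose an intermediary; the latter compares individual, collective, and output rights. Wang et al.\ (2024) propose Shapley royalties for a given corpus.

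The closest design problem is that of Anagnostides et al.\ (2026). For submodular values, binary participation, and a fixed budget, they show that marginal-contribution payments have a price of anarchy of $2+o(1)$, the best possible among deterministic cost-oblivious rules. Their benchmark is worst-case and ours is Bayesian, so neither result implies the other. Our creators choose locations, values need not be submodular, and we characterize the asymptotically optimal rules and the corpus they induce.

Several ingredients are classical. Marginal-contribution payments align private and social incentives (Groves, 1973) and give the game a potential (Monderer and Shapley, 1996). Incentive constraints determine information rents (Myerson, 1981). Tail indices govern markups in large markets (Gabaix et al., 2016), and combine with elasticities in optimal top tax rates (Saez, 2001). On a half-line, a claim is the winner's payoff in a second-price auction, so our game is related to pre-auction investment (Gershkov et al., 2021; Quint and Kojima, 2024). Our setting differs in that works are multidimensional, may be complements or substitutes, and interact through a generator with no specified functional form. We obtain the limit without solving for an equilibrium.

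\section{Model}\label{sec:model}

\subsection{Setup}

A \emph{generator} is a closure operator $g$ on Borel subsets of $\R^d$: it is monotone and satisfies $F\subseteq g(F)=g(g(F))$. The origin is a generic work in the public domain. A \emph{corpus} is a list $x=(x_1,\dots,x_n)$ of works, with generable set
\[
\Gamma(x):=g(\{0,x_1,\dots,x_n\}).
\]
The violation set of work $i$ is $\Gamma(x)\setminus\Gamma(x_{-i})$. The \emph{permissible ratio} is
\[
r(x):=\frac{\Vol\big(\bigcap_i\Gamma(x_{-i})\big)}{\Vol\Gamma(x)},
\]
with $r(x)=1$ if the denominator is zero.

\begin{ass}[Technology]\label{a:tech}
The generator is convex-valued and positively homogeneous. The function $F\mapsto\Vol g(F\cup\{0\})$ is finite and Hausdorff continuous on nonempty compact sets. There is an integer $h$ such that every point of every $\Gamma(x)$ lies in $\Gamma(x')$ for a sublist $x'$ of at most $h$ works.
\end{ass}

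The last condition says that $g$ has a finite Carath\'eodory number.

\begin{example}\label{ex:gen}
The \emph{convex hull generator} returns the convex hull of its input. The \emph{box generator} returns the smallest coordinate box containing it. Both satisfy Assumption \ref{a:tech} with $h=d$ (Lemma \ref{lem:examples}).
\end{example}

There is a mass $m_n>0$ of consumers, each of whom values the generator at
\[
W(x):=\big(\Vol\Gamma(x)\big)^{\kappa/d},\qquad 0<\kappa\le d.
\]
Scaling all works by $\lambda$ multiplies value by $\lambda^\kappa$. When $\kappa=d$, value is volume.

There are $n\ge2$ creators with private i.i.d.\ types $(X_i,A_i)$, whose distribution does not depend on $n$. The \emph{organic creation} $X_i$ has a density on $\R^d$. The \emph{ability} $A_i$ is positive and may be correlated with $X_i$. Publishing $x_i$ costs
\[
\big(|x_i-X_i|/A_i\big)^\beta,\qquad\beta>0.
\]
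Let $Q(s):=\inf\{a:\PP(A>a)\le s\}$ and $a_n:=Q(1/n)$.

\begin{ass}[Abilities]\label{a:tail}
For some $\alpha\in(0,\infty]$, we have $Q(\lambda s)/Q(s)\to\lambda^{-1/\alpha}$ as $s\downarrow0$ for every $\lambda>0$. Moreover $\sigma:=\kappa(1/\alpha+1/\beta)<1$.
\end{ass}

Pareto tails have finite $\alpha$. Constant, bounded, exponential, and lognormal abilities have $\alpha=\infty$.

\begin{ass}[Stakes]\label{a:stakes}
We have $m_n=O(n)$ and $b_n:=a_nm_n^{1/\beta}\to\infty$. For some $q>\kappa$, $\E\max_{i\le n}|X_i|^q=O(b_n^q)$.
\end{ass}

Here $b_n$ is the distance that a top creator can move at a cost of one unit per consumer. The three assumptions are maintained throughout.

\begin{example}[A growing audience]
Let $m_n=n$. Assumption \ref{a:stakes} holds with $q=\beta$ whenever $\E|X|^\beta<\infty$, and so for all light-tailed organic creations.
\end{example}

\begin{example}[A fixed audience]
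Let $m_n=1$ and $A=|X|$, so that creators with more original ideas find it easier to go further. Assumption \ref{a:stakes} follows from Assumption \ref{a:tail} whenever $X$ is unbounded. The light-tailed distributions of Liang and Lu give $\alpha=\infty$.
\end{example}

\subsection{Compensation and Equilibrium}

A \emph{compensation rule} is a Borel function $t(x_i;x_{-i})\ge0$, symmetric in $x_{-i}$, that specifies the firm's payment to creator $i$. It may depend on $n$ and on all primitives.

\begin{defn}
The \emph{claim} of work $i$, per consumer, is $\Delta_i(x):=W(x)-W(x_{-i})$. The \emph{counterfactual royalty} at rate $\rho>0$ pays $\rho m_n\Delta_i(x)$.
\end{defn}

When $\kappa=d$, the claim is the volume of the work's violation set.

A \emph{strategy} is a joint distribution of $(X_i,A_i,x_i)$ with the given marginal on types and finite expected cost. All creators use it independently. It is an \emph{equilibrium} of a rule if expected payments are finite and $x_i$ almost surely maximizes creator $i$'s expected payment minus her cost. Thus equilibria are symmetric and may be mixed. Write
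\[
V_n:=m_n\E W(x),\qquad D_n:=m_n\E\sum_i\Delta_i(x)
\]
for total value and total claims, and $K_n$ and $T_n$ for total expected costs and payments. We call $D_n/V_n$ the \emph{dependence share}.

\subsection{Discussion}

\paragraph{The exogenous benchmark.} With no payments, the only equilibrium is $x_i=X_i$. If $X$ has uniform light tails, Theorem 1 of Liang and Lu then gives $r\to1$ almost surely.

\paragraph{The assumptions.} A restriction like $\sigma<1$ is unavoidable. Under the box generator a single creator can produce value of order $\ell^\kappa$ at cost $(\ell/A)^\beta$, which makes attainable surplus infinite when $\sigma>1$. Assumption \ref{a:stakes} is substantive. It says that the market is valuable enough to justify going beyond the organic frontier, and we make no claim about markets where it fails.

\paragraph{The class of rules.} Like copyright law, our rules treat creators alike and apply after works are published. We exclude mechanisms that select particular creators in advance and commission works from them.

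\section{Properties of Equilibrium Creation}\label{sec:properties}

This section establishes existence and the scale of equilibrium creation. Proofs of all results are in the Appendix.

\subsection{Existence}

\begin{prop}\label{prop:exist}
For every $n$ and $\rho>0$, some strategy maximizes $\rho V_n-K_n$. Every maximizer is an equilibrium of the counterfactual royalty at rate $\rho$.
\end{prop}

We call these equilibria \emph{canonical}. There may be others, because works can be complements: a work far out in one direction is worth more when other works are far out in the remaining directions.

\subsection{Creation at the Frontier}

Define a length scale and a value scale by
\[
L_n:=b_n^{\beta/(\beta-\kappa)},\qquad M_n:=m_nL_n^\kappa=(L_n/a_n)^\beta.
\]
Since $b_n/L_n\to0$, the organic corpus has value $o(M_n)$.

\begin{prop}\label{prop:scale}
Fix $\rho>0$ and any sequence of equilibria of the counterfactual royalty.
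\begin{enumerate}
\item For large $n$, $V_n/M_n$ is bounded away from zero and infinity.
\item For every $\eps>0$ there is $\zeta>0$ such that, for large $n$, works with $|x_i|>\zeta L_n$ account for at least a fraction $1-\eps$ of expected cost. The expected number of these works is bounded in $n$.
\end{enumerate}
\end{prop}

Part (1) says that coordination failures cost at most a constant factor in value, and that any positive royalty raises value by an unbounded factor. Part (2) confirms that effort concentrates at the frontier.

\section{Permissible Creations in Large Markets}\label{sec:longrun}

One part of the next theorem uses a further property of the technology.

\begin{defn}
A generator is \emph{bottleneck-free} if $s\mapsto W(e^{s_1}x_1,\dots,e^{s_n}x_n)$ is convex on $\R^n$ for every corpus $x$.
\end{defn}

This excludes weakest-link technologies, whose value is governed by the less original of two works. The convex hull and box generators are bottleneck-free (Lemma \ref{lem:examples}).

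\begin{thm}\label{thm:eq}
Fix $\rho>0$ and any sequence of equilibria of the counterfactual royalty.
\begin{enumerate}
\item Infringement persists: $\limsup_n\E r(x)<1$.
\item If the equilibria are canonical, or if the generator is bottleneck-free, then
\[
\frac{D_n}{V_n}\to\sigma=\kappa\Big(\frac1\alpha+\frac1\beta\Big)
\qquad\text{and}\qquad
\frac{K_n}{V_n}\to\frac{\rho\kappa}{\beta}.
\]
\end{enumerate}
\end{thm}

Two identities lie behind the formula. First, no creator wants to scale her work up or down. Summing these conditions gives $\beta K_n\approx\rho\kappa V_n$, so costs are a fixed share of value. Second, a creator can imitate a slightly less able one, which forces total rents to be about $(\beta/\alpha)K_n$. Royalties $\rho D_n$ equal costs plus rents, and the rate $\rho$ cancels.

This also explains why redundancy cannot prevail. In a redundant corpus nobody has a substantial claim, so nobody recovers a substantial cost. But if the frontier is cheap to reach, it pays to go beyond it.

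To express the result in terms of permissibility, let $\bar r_n:=\E[W(x)r(x)]/\E W(x)$ be the value-weighted permissible ratio.

\begin{cor}\label{cor:ratio}
Whenever $D_n/V_n\to\sigma$, we have $\limsup\bar r_n\le1-\sigma/h$. If $\kappa=d$, then also $\liminf\bar r_n\ge1-\sigma$. In particular, for the convex hull generator with $\kappa=d=1$, every sequence of equilibria at a fixed positive rate satisfies
\[
\bar r_n\to1-\frac1\alpha-\frac1\beta.
\]
\end{cor}

The example in the Introduction has $\alpha=\infty$ and $\beta=2$. For comparison, in an exogenous Pareto sample of index $a>1$, the expected second-largest observation is $1-1/a$ times the expected largest. Strategic creators on the line therefore produce as much dependence as a Pareto corpus of index $(1/\alpha+1/\beta)^{-1}$. This is the sense in which incentives thicken the tail. The distribution of published works need not itself follow a power law.

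\section{Optimal Compensation}\label{sec:optimal}

Give weight one to the firm and its consumers, and weight $\omega\in[0,1]$ to creators. Welfare is
\[
U_n:=(V_n-T_n)+\omega(T_n-K_n).
\]
At $\omega=1$ this is total surplus. At $\omega=0$ it is the profit of a firm that collects the consumers' value. Let $U_n^*$ be the supremum of $U_n$ over all compensation rules and all of their equilibria. A sequence of rules and equilibria is \emph{asymptotically optimal} if $U_n/U_n^*\to1$.

\begin{thm}\label{thm:opt}
Let
\[
\rho^*:=\frac{1}{1+(1-\omega)\beta/\alpha}.
\]
\begin{enumerate}
\item The counterfactual royalty at rate $\rho^*$, with its canonical equilibria, is asymptotically optimal.
\item Every asymptotically optimal sequence has $D_n/V_n\to\sigma$.
\item If $\omega<1$, every asymptotically optimal sequence of rules $t_n$ satisfies
\[
\frac1{T_n}\sum_{i=1}^n\E\Big|\,\E\big[t_n(x_i;x_{-i})-\rho^*m_n\Delta_i(x)\,\big|\,x_i\big]\Big|\to0.
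\]
\item If $r(x)\to1$ in probability along a sequence of rules and equilibria, then $\limsup U_n/U_n^*\le0$.
\end{enumerate}
\end{thm}

Parts (1) and (3) give a foundation for the counterfactual criterion. A regulator who could tailor payments to the generator and to the entire distribution of types gains nothing in the limit from doing so. When $\omega<1$, a rule based on similarity or on Shapley values can be optimal only if it reproduces the expected counterfactual royalty on the works actually published.

The optimal rate falls below one only to save on information rents. With light-tailed abilities these rents are negligible, and even a profit-maximizing firm would commit to paying claims in full. In every case the optimal royalty is affordable in expectation, since it absorbs the share $\rho^*\sigma<1$ of value.

Parts (2) and (4) answer the question of optimal permissiveness. The optimal dependence share is $\sigma$ for every welfare weight, and Corollary \ref{cor:ratio} translates this into a permissible ratio. Distributional preferences affect the royalty rate but not the optimal dependence share.

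\section{Extension: Coalitions and the Choice of Generator}\label{sec:ext}

With exogenous light-tailed creation, Liang and Lu conjecture that groups of bounded size have negligible claims. With strategic creation, such groups are essential to nearly all value.

\begin{cor}\label{cor:group}
Fix $\rho>0$, a sequence of equilibria of the counterfactual royalty, and $\eps>0$. There is an integer $j$ such that, for all large $n$, deleting the $j$ works farthest from the origin leaves expected value at most $\eps V_n$.
\end{cor}

One might also worry that the firm will choose its technology so as to shrink creators' claims. Within our class of generators, it cannot do so in the limit.

\begin{cor}\label{cor:firm}
Fix $\rho\in(0,1]$. Suppose the firm publicly chooses among finitely many generators satisfying Assumption \ref{a:tech}, after which creators play an equilibrium covered by Theorem \ref{thm:eq}(2). A choice that maximizes $V_n-T_n$ attains a fraction tending to one of the highest total surplus $V_n-K_n$ on the menu.
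\end{cor}

\section{Conclusion and Open Questions}

When creators respond to large stakes, counterfactual rights keep their force, and a flat royalty on them is an optimal way to pay for creation. Several questions remain. We have not shown that noncanonical equilibria are optimal, nor determined their dependence share when the generator has bottlenecks. We have also taken claims to be measured without error and creation to be simultaneous. If works arrive over time, later creators can erode the claims of earlier ones, and an optimal rule may have to reward priority.

\appendix
\section*{Appendix}

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

\section{Preliminary Results}

\subsection{Geometry}

Let $G:=(\Vol g(\{z:|z|\le1\}))^{\kappa/d}$, and let $e_1,\dots,e_d$ be the coordinate vectors.\footnote{The ratio $r$ is measurable. Both $\Gamma(x)$ and $\Gamma(x')$ lie in $\Gamma(x,x')$, so Assumption \ref{a:tech} makes the volume of their symmetric difference tend to zero as $x'\to x$. The numerator and denominator of $r$ are therefore continuous.}

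\begin{lem}\label{lem:geom}
For every corpus $z$:
\begin{enumerate}
\item $W(z)\le G\max_i|z_i|^\kappa$, and $W(z)\le W(\lambda z_i,z_{-i})\le\lambda^\kappa W(z)$ for $\lambda\ge1$.
\item $\sum_i\Delta_i\le hW(z)(1-r(z))$. For every index set $I$,
\[
\sum_{i\in I}\Delta_i\le(hd/\kappa)\big(W(z)-W(z_{-I})\big).
\]
\item If $W(z)>0$, then $\max_jW(e_j,z)\ge W(z)^{1-1/d}/d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first bound follows from monotonicity and homogeneity. For $\lambda\ge1$, convexity gives $z_i\in\Gamma(\lambda z_i,z_{-i})$, so idempotence gives $\Gamma(z)\subseteq\Gamma(\lambda z_i,z_{-i})$. Scaling the other works in turn gives $\Gamma(\lambda z_i,z_{-i})\subseteq\lambda\Gamma(z)$.

(2) We may assume $v:=\Vol\Gamma(z)>0$. Put $v_I:=\Vol\Gamma(z_{-I})$. An output can infringe only on works that belong to every sublist generating it, so it lies in at most $h$ violation sets. Hence
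\[
\sum_i(1-v_{\{i\}}/v)\le h(1-r),\qquad\sum_{i\in I}(1-v_{\{i\}}/v)\le h(1-v_I/v).
\]
Now use $(\kappa/d)(1-s)\le1-s^{\kappa/d}\le1-s$ for $s\in[0,1]$.

(3) The case $d=1$ is immediate. For $d\ge2$, the inequality of Loomis and Whitney (1949) bounds $v^{d-1}$ by the product of the $(d-1)$-volumes of the projections of $\Gamma(z)$ along $e_1,\dots,e_d$. So the projection along some $e_j$ has volume at least $v^{1-1/d}$. The convex set $\Gamma(e_j,z)$ contains $\Gamma(z)$ and the segment $[0,e_j]$. Its Steiner symmetral in direction $e_j$ thus contains a double cone of total height one over that projection. Its volume is therefore at least $v^{1-1/d}/d$. Raise this to the power $\kappa/d\le1$.
\end{proof}

\begin{lem}\label{lem:examples}
The convex hull and box generators satisfy Assumption \ref{a:tech} with $h=d$ and are bottleneck-free.
\end{lem}

\begin{proof}
Convexity, homogeneity, and continuity are standard. Each point of the convex hull lies on a segment from the origin to a face of dimension at most $d-1$, so $d$ works suffice by Carath\'eodory's theorem. For the box, one work per coordinate suffices.

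Now scale work $i$ by $e^{s_i}$. The box has volume
\[
\prod_{j=1}^d\Big(\max_ie^{s_i}x_{ij}^++\max_ie^{s_i}x_{ij}^-\Big).
\]
The convex hull has volume
\[
\max_{\mathcal I}\sum_{I\in\mathcal I}\frac{|\det(x_i)_{i\in I}|}{d!}\exp\Big(\sum_{i\in I}s_i\Big),
\]
where $\mathcal I$ ranges over families of linearly independent $d$-tuples of works whose cones have disjoint interiors. Indeed, each family gives nonoverlapping simplices in the hull, and triangulating the facets that miss the origin gives equality. The admissible families do not depend on $s$. Sums, maxima, products, and positive powers preserve log-convexity. In both cases, then, $W$ is log-convex in $s$ or identically zero, and hence convex.
\end{proof}

\subsection{Units and Moments}

From now on we measure length in units of $L_n$ and money in units of $M_n$. In particular, $V_n,D_n,K_n,T_n,U_n,U_n^*$ are all divided by $M_n$. For a creator, write
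\[
\xi=X/L_n,\qquad z=x/L_n,\qquad y=z-\xi,\qquad\tau=A/a_n.
\]
Her cost is then $k=(|y|/\tau)^\beta$, and $V_n=\E W(z_1,\dots,z_n)$.

Put $\gamma:=1/\alpha$. After enlarging the probability space, we can write $A=Q(u/n)$, where the \emph{rank} $u$ is uniform on $(0,n)$ and creators remain independent. Then $\tau=\tau_n(u):=Q(u/n)/Q(1/n)$, which is nonincreasing in $u$ with $\tau_n(1)=1$. The uniform convergence theorem and Potter's bounds (Bingham, Goldie and Teugels, 1987, Theorems 1.5.2 and 1.5.6) give
\begin{equation}\label{eq:rv}
\tau_n(u)\to u^{-\gamma}\ \text{ locally uniformly on }(0,\infty),\qquad
\tau_n(u)\le Cu^{-\gamma'}\ \text{ on }(0,1],
\end{equation}
for any fixed $\gamma'>\gamma$.

For a variable $f$ and an event $B$ concerning one creator, write $\tot{f;B}:=n\E[f1_B]$ and $\tot f:=n\E f$. We call $\tot{1;B}$ the \emph{mass} of $B$. Since $1-(1-p)^n\ge1-e^{-np}$,
\begin{equation}\label{eq:mass}
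\tot{1;B}\le2\,\PP(\text{some creator is in }B)\quad\text{if this probability is at most }1/2.
\end{equation}
The expected claim of a work placed at $z$ is
\[
\pi_n(z):=\E[W(z,z_2,\dots,z_n)-W(z_2,\dots,z_n)].
\]
Thus $K_n=\tot k$ and $D_n=\tot{\pi_n(z)}\le hV_n$. Let $R:=\max_i(|\xi_i|+|y_i|)$.

\begin{lem}\label{lem:moment}
There is $q>\kappa$ such that every strategy satisfies
\[
(\E R^q)^{1/q}\le C\big(b_n/L_n+K_n^{1/\beta}\big),\qquad
V_n\le C\big(b_n/L_n+K_n^{1/\beta}\big)^\kappa.
\]
If $K_n$ is bounded, so is $\tot{1;|z|>\zeta}$ for each $\zeta>0$.
\end{lem}

\begin{proof}
Since $\sigma<1$, we may decrease the exponent $q>\kappa$ in Assumption \ref{a:stakes} until $1/q':=1/q-1/\beta>\gamma$. By \eqref{eq:rv},
\[
\E\max_i\tau_i^{q'}\le1+\int_0^1\tau_n(u)^{q'}du\le C.
\]
Apply H\"older's inequality to $\max_i|y_i|\le(\max_i\tau_i)(\sum_ik_i)^{1/\beta}$, and Assumption \ref{a:stakes} to $\max_i|\xi_i|$. This gives the first bound, and Lemma \ref{lem:geom}(1) gives the second. Finally, a creator with $|z|>\zeta$ has $|\xi|>\zeta/2$, or $u<1$, or $k\ge(\zeta/2)^\beta$. These events have bounded mass, the first by \eqref{eq:mass}.
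\end{proof}

We record two consequences. First, since $\kappa<\beta$, the quantity
\[
\Phi_n(\rho):=\sup_{\text{strategies}}(\rho V_n-K_n)
\]
is nonnegative and bounded, and $K_n$ is bounded whenever $\rho V_n-K_n$ is bounded below.

The second is a \emph{continuity principle}. Suppose $K_n$ is bounded, and consider two random corpora whose works have norm at most $2R$. If their Hausdorff distance, with the origin adjoined to both, tends to zero in probability, then the difference of their values tends to zero in $L^1$. Indeed, the nonempty compact subsets of a closed ball form a compact space, on which value is uniformly continuous, and Lemma \ref{lem:moment} gives uniform integrability.

\subsection{Leaders}

Let $\eps_n:=(b_n/L_n)^{1/2}\to0$. Assumption \ref{a:stakes} and \eqref{eq:mass} give $\tot{1;|\xi|>\eps_n}\to0$. For $\zeta\in(0,1)$, call a creator a \emph{leader} if she is in
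\[
B_\zeta:=\begin{cases}
\{|\xi|\le\eps_n,\ \zeta<u<1/\zeta\}&\text{if }\gamma>0,\\
\{|\xi|\le\eps_n,\ u>\zeta,\ |y|>\zeta\}&\text{if }\gamma=0.
\end{cases}
\]
Write $o_\zeta(1)$ for a quantity whose absolute value has $\lim_{\zeta\downarrow0}\limsup_n$ equal to zero.

\begin{lem}\label{lem:leaders}
Suppose $K_n$ is bounded. Each $B_\zeta$ has bounded mass. The largest value of $|\xi_i|+|y_i|$ among nonleaders tends to zero in probability as $n\to\infty$ and then $\zeta\downarrow0$. Moreover, for every $\rho>0$,
\begin{equation}\label{eq:leaders}
\tot{\pi_n(z);B_\zeta^c}=o_\zeta(1),\qquad
\rho V_n-\tot{k;B_\zeta}\le\Phi_n(\rho)+o_\zeta(1).
\end{equation}
\end{lem}

\begin{proof}
If $\gamma>0$, the mass is at most $1/\zeta$. If $\gamma=0$, it is bounded because leaders have $k\ge(\zeta/\tau_n(\zeta))^\beta$.

With probability at least $1-\zeta-o(1)$, all creators have $u>\zeta$ and $|\xi|\le\eps_n$. On this event, a nonleader has $|y|\le\zeta$ if $\gamma=0$, and $|y|\le\tau_n(1/\zeta)(\sum_ik_i)^{1/\beta}$ if $\gamma>0$. Since $\tau_n(1/\zeta)\to\zeta^\gamma$, the second assertion follows.

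By the continuity principle, deleting all nonleaders changes expected value by $o_\zeta(1)$. Lemma \ref{lem:geom}(2) then gives the first part of \eqref{eq:leaders}. For the second, let nonleaders publish their organic creations instead. This strategy has cost $\tot{k;B_\zeta}$ and value $V_n+o_\zeta(1)$.
\end{proof}

\section{Proofs of Results in Section \ref{sec:properties}}

Let $t(z)\ge0$ be an expected payment, as a function of a creator's own work. Her payoff and regret are
\[
P:=t(z)-k,\qquad
\Reg:=\sup_{z'}\big[t(z')-(|z'-\xi|/\tau)^\beta\big]-P.
\]
She can publish $\xi$ at no cost, so $P+\Reg\ge0$. In particular, $k\le t(z)$ almost surely in equilibrium.

\subsection{Proof of Proposition \ref{prop:exist}}

\begin{lem}\label{lem:regret}
Fix $\rho$ and $N$. Consider a strategy with $K_n\le N$, and an event $B$ of mass at most $N$ on which $|\xi|\le N$ and $\tau\le N$. Regret under $t=\rho\pi_n$ satisfies
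\[
s\tot{\Reg;B}\le\Phi_n(\rho)-(\rho V_n-K_n)+Cs^2\qquad(0\le s\le1),
\]
where $C$ depends only on $\rho$, $N$, and the primitives.
\end{lem}

\begin{proof}
The function $\pi_n$ is continuous and satisfies $\pi_n(z)\le C(1+|z|^\kappa)$. Since $\beta>\kappa$, creators in $B$ have best responses of uniformly bounded norm and cost. Select one measurably, using the measurable maximum theorem, and let creators in $B$ switch to it with probability $s$.

The law of a work becomes $\mu+s\eta$, where $\mu$ is the original law and $\eta$ is a signed measure of total mass zero. Cost is affine in $s$ and bounded. The value $V(s)=\int W\,d(\mu+s\eta)^{\otimes n}$ satisfies
\[
V'(0)=n\int\pi_n\,d\eta,\qquad
V''(s)=n(n-1)\int W\,d\eta^{\otimes2}\,d(\mu+s\eta)^{\otimes(n-2)}.
\]
Hence the derivative of $\rho V-K$ at zero is $\tot{\Reg;B}$. The measure $n|\eta|$ has mass at most $2N$. It has a bounded $\kappa$-th moment, since $|z|^\kappa\le C(1+k)$ on $B$. The inequality
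\[
W\le G\big(|z_1|^\kappa+|z_2|^\kappa+\max_{i\ge3}|z_i|^\kappa\big)
\]
and Lemma \ref{lem:moment} therefore give $|V''|\le C$. The result follows from Taylor's theorem and the definition of $\Phi_n$.
\end{proof}

Fix $n$ and take a maximizing sequence of strategies. Its costs are bounded, so the laws of $(X,A,x)$ are tight on $\R^d\times(0,\infty)\times\R^d$. A weak limit has the correct marginal on types. Cost is lower semicontinuous, and value converges by continuity and uniform integrability. Thus the limit is a maximizer.

For any maximizer, apply Lemma \ref{lem:regret} with $N\ge\max(n,K_n)$ and $B=\{|\xi|\le N,\tau\le N\}$. Divide by $s$, and let $s\downarrow0$ and then $N\to\infty$. Regret is zero almost surely. Expected payments are at most $\rho hV_n<\infty$. \qed

\subsection{Proof of Proposition \ref{prop:scale}}

In equilibrium $K_n\le\rho D_n\le\rho hV_n$. By Lemma \ref{lem:moment}, $K_n$ and $V_n$ are bounded. We prove the lower bound on $V_n$ in four steps, taking $n$ large throughout.

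\medskip\noindent\emph{Step 1: a preliminary bound.} In the original units, $\E W(x)\ge c$. Otherwise $\E W(x)\to0$ along a subsequence, and then
\[
\E(|x_i-X_i|/A_i)^\beta\le\rho h(m_n/n)\E W(x)\to0.
\]
So $x_i-X_i\to0$ in probability. But $W(x)\ge(|\det(x_1,\dots,x_d)|/d!)^{\kappa/d}$, and the right side then converges in distribution to a strictly positive variable. This contradicts Fatou's lemma.

Put $\delta:=V_n^{1/\beta}$. We have shown that $\delta\ge cL_n^{-\kappa/\beta}=cb_n/L_n$. Lemma \ref{lem:moment} now gives
\begin{equation}\label{eq:delta}
\E R^q\le C\delta^q.
\end{equation}

\medskip\noindent\emph{Step 2: an added work raises expected value by at most a constant factor.} By \eqref{eq:mass} and \eqref{eq:delta}, the event $\{u<1,\ |\xi|\le C\delta\}$ has mass at least $1/2$ for a suitable $C$. Its members can publish any $z$ with $|z|\le\delta$ at cost at most $C\delta^\beta=CV_n$. Equilibrium payoffs are nonnegative, and their expected total is at most $\rho hV_n$. Hence $\pi_n(z)\le CV_n$ whenever $|z|\le\delta$.

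Let $Z:=(z_2/\delta,\dots,z_n/\delta)$ and $v:=\E W(Z)=\delta^{-\kappa}(V_n-D_n/n)$. For $n\ge2h$,
\[
\tfrac12V_n^{1-\kappa/\beta}\le v\le V_n^{1-\kappa/\beta},
\]
so it suffices to prove $v\ge c$. The bound on $\pi_n$ and Lemma \ref{lem:geom}(1) give
\begin{equation}\label{eq:boost}
f(z):=\E W(z,Z)\le Cv\max(1,|z|)^\kappa\qquad\text{for all }z\in\R^d.
\end{equation}

\medskip\noindent\emph{Step 3: very large and very thin corpora contribute little.} By \eqref{eq:mass} and \eqref{eq:delta}, $n\PP(|Z_1|>\ell)\le C\ell^{-q}$ for large $\ell$. A union bound and \eqref{eq:boost} give
\[
\E[W(Z);\max_i|Z_i|>\ell]\le n\E[f(Z_1);|Z_1|>\ell]\le Cv\ell^{\kappa-q}.
\]
Lemma \ref{lem:geom}(3) and \eqref{eq:boost} give
\[
\E[W(Z);W(Z)\le\theta]\le d\,\theta^{1/d}\sum_jf(e_j)\le Cv\theta^{1/d}.
\]
Fix $\ell$ and $\theta$, independently of $n$, so that both bounds are at most $v/4$. Then the event
\[
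H:=\{W(Z)>\theta,\ \max_i|Z_i|\le\ell\}
\]
has probability at least $v/(2G\ell^\kappa)$.

\medskip\noindent\emph{Step 4: the event $H$ cannot be rare.} Partition the ball of radius $\ell$ into $N$ Borel cells, with $N$ independent of $n$. By uniform continuity, we can make the cells so small that two corpora in the ball occupying the same cells differ in value by less than $\theta/2$. For a set $J$ of cells, let $O_J$ be the event that $Z$ meets every cell of $J$.

There are at most $2^N$ sets of cells. So, for some $J$, the probability that $H$ occurs with occupied set $J$ is at least $cv$. Then $\PP(O_J)\ge cv$, and every corpus meeting all cells of $J$ has value at least $\theta/2$.

Take a cell $j\in J$ and a point $z$ in it. By \eqref{eq:boost},
\[
(\theta/2)\PP(O_{J\setminus\{j\}})\le f(z)\le Cv.
\]
Let $p_j$ be the probability that $Z_1$ lies in cell $j$. A union bound over the work that occupies this cell gives
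\[
cv\le\PP(O_J)\le np_j\PP(O_{J\setminus\{j\}})\le Cnp_jv.
\]
Thus $np_j\ge c$ for every $j\in J$. Assign to the cells of $J$ disjoint groups of $\lfloor(n-1)/N\rfloor$ works. The groups are independent, and each meets its cell with probability at least $c$. Hence $\PP(O_J)\ge c$, and $v\ge(\theta/2)\PP(O_J)\ge c$. This proves Part (1).

\medskip
For Part (2), Part (1) and Lemma \ref{lem:moment} give $K_n\ge c$. Lemma \ref{lem:geom}(2) and the continuity principle give
\[
\tot{k;|z|\le\zeta}\le\rho\tot{\pi_n(z);|z|\le\zeta}=o_\zeta(1).
\]
The bound on the number of works is in Lemma \ref{lem:moment}. \qed

\section{Proof of Theorem \ref{thm:eq}}

We use three lemmas, each of which is also needed for Theorem \ref{thm:opt}. Lemma \ref{lem:persist} shows that a valuable corpus of bounded cost cannot be redundant. Lemma \ref{lem:rents} determines payments to leaders under an arbitrary rule. Lemma \ref{lem:near} treats strategies that nearly maximize $\rho V_n-K_n$.

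\subsection{Persistence}

\begin{lem}\label{lem:persist}
For any sequence of strategies with $K_n$ bounded and $\liminf V_n>0$, we have $\limsup\E r<1$.
\end{lem}

\begin{proof}
Fix $\zeta$ with $G\zeta^\kappa<\liminf V_n$. Let $\mu$ be the law of $z$, and $p:=\PP(|z|>\zeta)$. By Lemma \ref{lem:moment}, $np$ is bounded. Let $\mu_0\le\mu/(1-p)$ be the law of $z$ conditional on $|z|\le\zeta$.

Let $V^{(j)}$ be the expected value when the first $j$ works have law $\mu$ and the rest have law $\mu_0$. The increment $V^{(j)}-V^{(j-1)}$ is at most the expectation of $\Delta_j$ under the law defining $V^{(j)}$. This is at most $(1-p)^{-n}D_n/n$. Summing, and using $V^{(0)}\le G\zeta^\kappa$, gives
\[
D_n\ge(1-p)^n(V_n-G\zeta^\kappa)\ge c
\]
for large $n$. On the other hand, Lemma \ref{lem:geom}(2), H\"older's inequality, and Lemma \ref{lem:moment} give
\[
D_n\le h\E[W(1-r)]\le C\big(\E(1-r)\big)^{1-\kappa/q}.\qedhere
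\]
\end{proof}

Together with Proposition \ref{prop:scale}, this proves Part (1) of the theorem.

\subsection{Payments to Leaders}

Call a sequence of strategies \emph{almost obedient} to expected payments $t_n\ge0$ if $\tot{\Reg;B^{(n)}}\to0$ whenever the events $B^{(n)}$ have bounded mass and $|\xi|$ and $\tau$ are uniformly bounded on them. Equilibria are almost obedient.

Suppose $K_n$ and $T_n=\tot{t_n(z)}$ are bounded. Each convergence claim below may be checked along a further subsequence of an arbitrary subsequence. We may therefore assume the following.
\begin{itemize}
\item The quantities $V_n,D_n,K_n,T_n$, and $\Phi_n$ at the rate under consideration, converge. We denote their limits by dropping $n$.
\item The measures $\nu_n(F):=\tot{k;u\in F,\ |\xi|\le\eps_n}$ converge vaguely on $(0,\infty)$ to a finite measure $\nu$.
\item The iterated limits
\[
K^\circ:=\lim_{\zeta\downarrow0}\lim_n\tot{k;B_\zeta},\qquad
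T^\circ:=\lim_{\zeta\downarrow0}\lim_n\tot{t_n(z);B_\zeta}
\]
exist, with $\zeta$ running through $1/2,1/3,\dots$.
\end{itemize}

\begin{lem}\label{lem:rents}
Suppose the strategies are almost obedient to $t_n$. Define
\[
\Psi(u):=\beta\gamma\int_{(u,\infty)}\frac{\nu(dw)}{w}.
\]
Then $\tot{|t_n(z)-k-\Psi(u)|;B_\zeta}\to0$ for each $\zeta$, and $T^\circ=(1+\beta\gamma)K^\circ$.
\end{lem}

Note that $\Psi$ depends on the strategies but not on the payment rule.

\begin{proof}
Define the nonincreasing function
\[
\Psi_n(u):=\max\Big\{0,\ \sup_{z'}\Big[t_n(z')-\Big(\frac{|z'|+\eps_n}{\tau_n(u)}\Big)^\beta\Big]\Big\}.
\]
A creator with $|\xi|\le\eps_n$ can secure this payoff, so for her
\begin{equation}\label{eq:secure}
\Psi_n(u)\le P+\Reg.
\end{equation}
For $0<a<b$, let $E_{a,b}:=\{|\xi|\le\eps_n,\ a<u<b\}$, which has mass $b-a-o(1)$. Summing \eqref{eq:secure} over $E_{b/2,b}$ gives $\limsup_n\Psi_n(b)\le C/b$. By Helly's selection theorem, along a further subsequence $\Psi_n$ converges pointwise to a finite nonincreasing function $\Psi_\infty$ that vanishes at infinity.

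Fix $\lambda>0$ and consider a creator in $E_{a,b}$. Use her work as $z'$ in the definition of $\Psi_n(\lambda u)$. Since $|z|\le|y|+\eps_n$, \eqref{eq:rv} gives
\begin{equation}\label{eq:imitate}
\Psi_n(\lambda u)\ge t_n(z)-\Big(\frac{|y|+2\eps_n}{\tau_n(\lambda u)}\Big)^\beta
\ge P+(1-\lambda^{\beta\gamma})k-o(1)(1+k),
\end{equation}
uniformly on $E_{a,b}$. Let $\varphi\ge0$ be smooth with support in $(a,b)$. Subtract \eqref{eq:secure} from \eqref{eq:imitate}, multiply by $\varphi(u)$, and sum over $E_{a,b}$. Almost obedience and bounded convergence give
\[
\int\varphi(u)\big[\Psi_\infty(\lambda u)-\Psi_\infty(u)\big]du\ge(1-\lambda^{\beta\gamma})\int\varphi\,d\nu.
\]
Both sides vanish at $\lambda=1$. Both are differentiable there, as the substitution $w=\lambda u$ shows. The inequality holds on both sides of $1$, so the derivatives agree:
\[
\int(u\varphi)'\,\Psi_\infty\,du=\beta\gamma\int\varphi\,d\nu.
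\]
Thus the distributional derivative of $\Psi_\infty$ is $-\beta\gamma\,\nu(du)/u$. Since $\Psi_\infty$ vanishes at infinity, $\Psi_\infty=\Psi$ almost everywhere.

Suppose $\gamma>0$, so that $B_\zeta=E_{\zeta,1/\zeta}$. Inequalities \eqref{eq:secure} and \eqref{eq:imitate} with $\lambda=1$ give $\tot{|P-\Psi_n(u)|;B_\zeta}\to0$. Bounded convergence lets us replace $\Psi_n$ by $\Psi$. By Fubini's theorem and vague convergence,
\[
T^\circ-K^\circ=\int_0^\infty\Psi(u)\,du=\beta\gamma\,\nu((0,\infty))=\beta\gamma K^\circ.
\]

Suppose $\gamma=0$. Then $\Psi=0$, and monotonicity gives $\Psi_n(\zeta)\to0$. A leader has $\tau\le\tau_n(\zeta)$, and $\tau_n(\zeta)\to1$. Using her work in the definition of $\Psi_n(\zeta)$ therefore gives
\[
-\Reg\le P\le\Psi_n(\zeta)+o(1)(1+k)
\]
uniformly on $B_\zeta$. This event has bounded mass, so $\tot{|P|;B_\zeta}\to0$ and $T^\circ=K^\circ$.
\end{proof}

\subsection{Canonical Equilibria}

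\begin{lem}\label{lem:near}
Suppose a sequence of strategies has $\rho V_n-K_n=\Phi_n(\rho)-o(1)$. Then it is almost obedient to $\rho\pi_n$, and
\[
\beta K_n=\rho\kappa V_n+o(1),\qquad D_n=\sigma V_n+o(1).
\]
\end{lem}

\begin{proof}
Costs are bounded, and Lemma \ref{lem:regret} gives almost obedience. Pass to a subsequence as above, with $t_n=\rho\pi_n$.

Replace every displacement $y$ by $\lambda y$, where $\lambda\in[1/2,2]$. The cost becomes $\lambda^\beta K_n$. The new work is within $|\xi|$ of $\lambda z$, so the value becomes $\lambda^\kappa V_n+o(1)$ by the continuity principle. Hence $\rho\lambda^\kappa V-\lambda^\beta K$ is maximized at $\lambda=1$, which gives $\beta K=\rho\kappa V$.

The first part of \eqref{eq:leaders} gives $T^\circ=\rho D$. The second gives $\rho V-K^\circ\le\Phi(\rho)=\rho V-K$, so $K^\circ=K$. By Lemma \ref{lem:rents},
\[
\rho D=(1+\beta\gamma)K=\rho\kappa(1/\beta+\gamma)V=\rho\sigma V.\qedhere
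\]
\end{proof}

Since $V_n\ge c$ by Proposition \ref{prop:scale}, this proves Part (2) for canonical equilibria.

\subsection{All Equilibria of a Bottleneck-Free Generator}

Take any sequence of equilibria and pass to a subsequence as above. Since $k\le\rho\pi_n(z)$, the first part of \eqref{eq:leaders} gives both $T^\circ=\rho D$ and $K^\circ=K$. Lemma \ref{lem:rents} yields $\rho D=(1+\beta\gamma)K$. As $V>0$, it remains to prove $\beta K=\rho\kappa V$.

Fix a realized corpus. Let $I$ be its set of leaders, and let $W^+$ be its value after the works of all nonleaders are doubled. Let $(w_i)$ be a subgradient at zero of $s\mapsto W(e^{s_1}z_1,\dots,e^{s_n}z_n)$. Lemma \ref{lem:geom}(1) gives $w_i\ge0$, homogeneity gives $\sum_iw_i=\kappa W$, and convexity gives $(\log2)\sum_{i\notin I}w_i\le W^+-W$. For $\lambda\in[1/2,2]$, therefore,
\begin{equation}\label{eq:euler}
\sum_{i\in I}\big[W(\lambda z_i,z_{-i})-W\big]\ge(\log\lambda)\sum_{i\in I}w_i\ge\kappa W\log\lambda-(W^+-W).
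\end{equation}
By Lemma \ref{lem:leaders} and the continuity principle, $\E(W^+-W)=o_\zeta(1)$.

A leader does not gain by publishing $\lambda z$. Since $|\lambda z-\xi|\le\lambda|y|+\eps_n$,
\[
\rho\big[\pi_n(\lambda z)-\pi_n(z)\big]\le(\lambda^\beta-1)k+o(1)(1+k).
\]
The error is uniform on $B_\zeta$, because there $\tau$ is bounded below if $\gamma>0$, and $|y|>\zeta$ if $\gamma=0$. Sum over leaders and use the expectation of \eqref{eq:euler}. Letting $n\to\infty$ and then $\zeta\downarrow0$ gives
\[
\rho\kappa V\log\lambda\le(\lambda^\beta-1)K\qquad(1/2\le\lambda\le2).
\]
Equality holds at $\lambda=1$, so the derivatives there agree, and $\rho\kappa V=\beta K$. \qed

\section{Proof of Theorem \ref{thm:opt}}

Put $S_n:=\Phi_n(\rho^*)/\rho^*$, and note that
\begin{equation}\label{eq:rate}
1/\rho^*=(1-\omega)(1+\beta\gamma)+\omega.
\end{equation}
In any equilibrium of any rule, $T_n\ge K_n$, so $U_n\le V_n-K_n$. Thus $U_n^*\le\Phi_n(1)$ is bounded.

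\medskip\noindent\emph{The royalty attains $S_n$.} By Theorem \ref{thm:eq}, canonical equilibria at rate $\rho^*$ have $T_n=(1+\beta\gamma)K_n+o(1)$. By \eqref{eq:rate}, their welfare is
\[
V_n-K_n/\rho^*+o(1)=S_n+o(1).
\]
Theorem \ref{thm:eq} also gives $S_n=(1-\kappa/\beta)V_n+o(1)$. By Proposition \ref{prop:scale}, then, $U_n^*\ge S_n-o(1)\ge c$ for large $n$.

\medskip\noindent\emph{No rule does better.} Consider any sequence of rules and equilibria with $U_n\ge S_n-o(1)$. We claim that
\begin{equation}\label{eq:claim}
U_n=S_n+o(1)\qquad\text{and}\qquad\rho^*V_n-K_n=\Phi_n(\rho^*)-o(1).
\end{equation}
If $\omega=1$, then $\rho^*=1$ and $U_n=V_n-K_n\le S_n$, which proves the claim.

Suppose $\omega<1$. For large $n$ we have $V_n-K_n\ge U_n\ge0$, so $K_n$ and $V_n$ are bounded. So is $T_n$, since $(1-\omega)T_n\le V_n$. Pass to a subsequence as before, with $t_n(z)$ the expected payment under the $n$-th rule. Lemma \ref{lem:rents} and \eqref{eq:rate} give
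\[
\lim U_n=\big(V-K^\circ/\rho^*\big)-(1-\omega)(T-T^\circ)-\omega(K-K^\circ).
\]
The first term is at most $\lim S_n$ by \eqref{eq:leaders}, and the two subtracted terms are nonnegative. Since $\lim U_n\ge\lim S_n$, we conclude that
\[
\lim U_n=V-K^\circ/\rho^*=\lim S_n,\qquad T=T^\circ.
\]
Because $k\le t_n(z)$, also $K-K^\circ\le T-T^\circ=0$. This proves \eqref{eq:claim}.

Applying \eqref{eq:claim} to a sequence with $U_n\ge U_n^*-1/n$ gives $U_n^*=S_n+o(1)$, which proves Part (1).

\medskip\noindent\emph{Part (2).} An asymptotically optimal sequence satisfies \eqref{eq:claim} and has $V_n\ge U_n\ge c$. Lemma \ref{lem:near} gives $D_n/V_n\to\sigma$.

\medskip\noindent\emph{Part (3).} The strategies of an asymptotically optimal sequence are equilibria for $t_n$. By \eqref{eq:claim} and Lemma \ref{lem:near}, they are also almost obedient to $\rho^*\pi_n$. Apply Lemma \ref{lem:rents} to both payment schedules along a common subsequence. The function $\Psi$ is the same for both, so
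\[
\tot{|t_n(z)-\rho^*\pi_n(z)|;B_\zeta}\to0.
\]
Outside $B_\zeta$, the total of $t_n$ is $o_\zeta(1)$ because $T=T^\circ$, and the total of $\pi_n$ is $o_\zeta(1)$ by \eqref{eq:leaders}. Hence $\tot{|t_n(z)-\rho^*\pi_n(z)|}\to0$. In particular $T_n=\rho^*\sigma V_n+o(1)\ge c$. Dividing by $T_n$ gives the result.

\medskip\noindent\emph{Part (4).} Suppose $U_n/U_n^*\ge c$ along a subsequence. Then $V_n-K_n\ge c$, so $K_n$ is bounded and $V_n\ge c$. By Lemma \ref{lem:persist}, $r$ does not tend to one in probability. \qed

\section{Proofs of the Corollaries}

\emph{Corollary \ref{cor:ratio}.} Lemma \ref{lem:geom}(2) gives $D_n/V_n\le h(1-\bar r_n)$. If $\kappa=d$, then $W(1-r)$ is the volume of the union of the violation sets, so $1-\bar r_n\le D_n/V_n$. For the convex hull generator on the line, $h=1$ and Theorem \ref{thm:eq}(2) covers every equilibrium. \qed

\medskip\noindent\emph{Corollary \ref{cor:group}.} Let $N_\zeta$ bound the expected number of works with $|z|>\zeta$. The probability that there are more than $j$ of them is at most $N_\zeta/j$. By Lemma \ref{lem:moment} and H\"older's inequality, the expected value after deletion is at most
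\[
G\zeta^\kappa+C(N_\zeta/j)^{1-\kappa/q}.
\]
Choose $\zeta$ small and then $j$ large, and use $V_n\ge c$. \qed

\medskip\noindent\emph{Corollary \ref{cor:firm}.} For each generator on the menu, Theorem \ref{thm:eq} gives
\[
V_n-T_n=(1-\rho\sigma+o(1))V_n,\qquad V_n-K_n=(1-\rho\kappa/\beta+o(1))V_n.
\]
Both limiting coefficients are positive and do not depend on the generator. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Achim, P. (2026). Learning to compete: Intellectual property and generative AI. arXiv:2612.15389.
\item Anagnostides, I., K. Bhawalkar, C. Liaw, A. Mehta, R. Paes Leme, Y. Teng, G. Velegkas and W. Zheng (2026). Compensation design. arXiv:2607.14438.
\item Bingham, N. H., C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\item Calabresi, G. and A. D. Melamed (1972). Property rules, liability rules, and inalienability: One view of the cathedral. \emph{Harvard Law Review} 85.
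\item Dai, Y., M. Farboodi, N. Golrezaei and S. Shahshahani (2026). Market design for AI: Beyond the copyright binary. arXiv:2606.12260.
\item Dai, Z. and D. K. Gifford (2026). Outputs of generative diffusion models are often unattributable. \emph{Nature Communications} 17.
\item Gabaix, X., D. Laibson, D. Li, H. Li, S. Resnick and C. G. de Vries (2016). The impact of competition on prices with numerous firms. \emph{Journal of Economic Theory} 165.
\item Gans, J. S. (2024). Copyright policy options for generative artificial intelligence. NBER working paper.
\item Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2021). A theory of auctions with endogenous valuations. \emph{Journal of Political Economy} 129.
\item Groves, T. (1973). Incentives in teams. \emph{Econometrica} 41.
\item Liang, A. and J. Lu (2026). Creative ownership in the age of AI. arXiv:2602.12270.
\item Loomis, L. H. and H. Whitney (1949). An inequality related to the isoperimetric inequality. \emph{Bulletin of the American Mathematical Society} 55.
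\item Monderer, D. and L. S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14.
\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Quint, D. and F. Kojima (2024, revised 2026). Symmetric equilibrium in pre-auction investment. Working paper UTMD-070, University of Tokyo.
\item Saez, E. (2001). Using elasticities to derive optimal income tax rates. \emph{Review of Economic Studies} 68.
\item Wang, J. T., Z. Deng, H. Chiba-Okabe, B. Barak and W. J. Su (2024). An economic solution to copyright challenges of generative AI. arXiv:2404.13964.
\item Yang, S. A. and A. H. Zhang (2024). Generative AI and copyright: A dynamic perspective. arXiv:2402.17801.
\end{list}

\end{document}
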